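\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,palatino}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\pf{\noindent{\bf Proof:} }
\def\done{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Dimension-Free Bounds on the Robbins-Monro\\[1mm] Steplength for Random-Walk Metropolis Algorithms}
\vskip6mm
{\sc Abstract}
\end{center}

\noindent
The scale $\sigma$ of a Gaussian random-walk Metropolis sampler is often tuned by a Robbins-Monro search for the value $\sigma^*$ that gives acceptance rate $p^*$. The efficiency of the search depends on an unknown optimal steplength constant $c^*$. Garthwaite, Fan and Sisson proved that $c^*/\sigma^*>1/(mp^*)$ in dimension $m$. We show that, for every target density in every dimension, $c^*/\sigma^*$ is at least three quarters of its value in the usual diffusion limit. The factor $3/4$ cannot be replaced by $1$. We also find the exact minimum of $c^*/\sigma^*$ over all univariate targets, and its exact supremum, in each dimension and for each $p^*$, over log-concave targets and over a family of classes containing the multivariate $t$ distributions. These results give steplengths whose efficiency is guaranteed for all log-concave targets.

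\medskip\noindent
{\em Some keywords}: Adaptive Markov chain Monte Carlo; heat content; log-concavity; optimal scaling; Robbins-Monro; S-inequality.

\section{Introduction}

A random-walk Metropolis sampler works well only if its proposal is suitably scaled. The usual advice is to aim for an acceptance rate of 0.234 in high dimensions (Roberts et al., 1997) and 0.44 in one dimension (Roberts and Rosenthal, 2001). A Robbins-Monro search automates this tuning. Its precision is governed by a steplength constant, whose optimal value $c^*$ is minus the reciprocal of the slope of the acceptance curve at the required scale $\sigma^*$.

Garthwaite, Fan and Sisson (2010), referred to below as GFS, observed that $c^*/\sigma^*$ varies little between targets once the required acceptance rate $p^*$ is fixed, and built a tuning method on this observation. Assuming that the acceptance curve is monotone, they proved that $c^*/\sigma^*>1/(mp^*)$ for an $m$-dimensional target, and they derived three limiting forms of the ratio. Their bound tends to zero as $m$ grows, although the ratios they computed do not. They gave no upper bound, and it is an upper bound that protects a search against steps that are too short.

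Later work has addressed neighbouring questions. Vihola (2011) proves stability and ergodicity of adaptive scaling without studying the optimal steplength. The explicit acceptance formulae of Sherlock and Roberts (2009) apply to elliptically symmetric unimodal targets. When the target is uniform on a set, the acceptance curve is the normalised heat content of that set. This is known to be decreasing and convex in $\sigma^2$; van den Berg and Gittins (2024) and Huang (2025) also bound its derivative, in terms of the dimension and the diameter of the set. We know of no earlier sharp bounds on the slope in terms of the acceptance rate alone.

In this article we bound $c^*/\sigma^*$ on both sides, uniformly in the dimension. The lower bound needs no assumption on the target and is within a factor $4/3$ of the best dimension-free bound. The upper bound needs a shape condition, without which no bound exists, and it is exactly optimal.

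Section 2 sets up the problem and shows that monotonicity always holds. Section 3 gives the bounds, and Section 4 converts them into efficiency guarantees. Section 5 discusses what remains open. The longer proofs are in an appendix.

\section{The Robbins-Monro process and the acceptance curve}

Let $f$ be a probability density on $\R^m$, and let proposals from $x$ be drawn from $N(x,\sigma^2A)$, with $A$ fixed and positive definite. A linear change of variables reduces $A$ to the identity and preserves every class of targets considered here, so we take $A=I_m$. Throughout, $Z\sim N(0,I_m)$, and $\phi$ and $\Phi$ are the standard normal density and distribution function. Define
\[
C(z)=\int\min\{f(x),f(x+z)\}\,dx,\qquad
D(z)=1-C(z)=\tfrac12\int|f(x+z)-f(x)|\,dx .
\]
The function $D$ is even and continuous, vanishes only at $0$, and tends to $1$ at infinity. By the triangle inequality in $L^1$,
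\begin{equation}\label{sub}
D(y+z)\le D(y)+D(z).
\end{equation}

The overall acceptance probability of the stationary sampler is $p(\sigma)=\E\,C(\sigma Z)$. Differentiating the normal density gives its slope on the logarithmic scale,
\begin{equation}\label{slope}
s(\sigma):=-\sigma p'(\sigma)=\E\{(m-|Z|^2)\,C(\sigma Z)\}=\E\{(|Z|^2-m)\,D(\sigma Z)\}.
\end{equation}
In particular $s<mp$, which is the bound of GFS.

Fix $p^*\in(0,1)$. At step $i$, the Robbins-Monro search adds $c(1-p^*)/i$ to the scale after an acceptance and subtracts $cp^*/i$ after a rejection. If $p(\sigma^*)=p^*$, the optimal constant is $c^*=-1/p'(\sigma^*)$, so
\[
c^*/\sigma^*=1/s(\sigma^*).
\]
Following GFS, we measure the efficiency of a constant $c>c^*/2$ by
\begin{equation}\label{eff}
(2c-c^*)c^*/c^2=1-(1-c^*/c)^2 .
\end{equation}
This is the classical ratio of asymptotic variances for independent trials (Hodges and Lehmann, 1956). When $c\le c^*/2$, the usual $i^{-1/2}$ rate of convergence is lost.

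Our first proposition shows that $\sigma^*$ and $c^*$ are always well defined. It extends the monotonicity of heat content by integrating over level sets.

\begin{prop}\label{mono}
For every density $f$ there is an absolutely continuous random vector $\xi$ such that $p(\sigma)=\E\exp(-\sigma^2|\xi|^2/2)$. Hence $p$ decreases smoothly from $1$ to $0$, and $p'(\sigma)<0$ for all $\sigma>0$.
\end{prop}

\pf Let $\chi_t$ be the indicator of $\{f>t\}$. Then $C(z)=\int_0^\infty\!\int\chi_t(x)\chi_t(x+z)\,dx\,dt$. By Plancherel's theorem, $C$ is the characteristic function of the probability density $(2\pi)^{-m}\int_0^\infty|\widehat\chi_t|^2\,dt$. Let $\xi$ have this density, and average $C(\sigma Z)$ over $Z$. \done

\section{Bounds on the steplength constant}

In the diffusion limit of Roberts et al.\ (1997), the acceptance curve has the form $2\Phi(-\beta\sigma)$. By Proposition 4 of GFS, the ratio $c^*/\sigma^*$ for such a curve is
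\[
G(p^*)=\frac{1}{2\alpha\phi(\alpha)},\qquad \alpha=-\Phi^{-1}(p^*/2).
\]
No target can fall far below this value.

\begin{prop}\label{lower}
Let $\kappa=2^{4/3}/3\approx0.84$. For every $m$, every density on $\R^m$ and every $\sigma>0$, the values $p=p(\sigma)$ and $s=s(\sigma)$ satisfy
\begin{equation}\label{two}
s\le1.06\,(1-p),\qquad\mbox{and}\qquad s\le2p\log(\kappa/p)\ \mbox{ if }p\le\tfrac12 .
\end{equation}
Consequently, for every $p^*\in(0,1)$,
\begin{equation}\label{main}
c^*/\sigma^*\ \ge\ \tfrac34\,G(p^*).
\end{equation}
\end{prop}

\pf In appendix.\medskip

Proposition \ref{mono} and Jensen's inequality, applied to $-y\log y$, already give
\begin{equation}\label{jensen}
s\le2p\log(1/p).
\end{equation}
This is essentially the argument that O'Donnell et al.\ (2014) use for locality-sensitive hashing. The improvement in (\ref{two}) comes from combining Proposition \ref{mono} with (\ref{sub}). Subadditivity has been used in related settings by Kindler and O'Donnell (2012) and Esedo\={g}lu and Otto (2015).

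Write $L_m(p^*)$ for the infimum of $c^*/\sigma^*$ over all densities on $\R^m$. In one dimension it can be found exactly.

\begin{prop}\label{uni}
Among all densities on $\R$, the uniform density on an interval minimises $c^*/\sigma^*$ for every $p^*$. Thus
\[
L_1(p^*)=\frac{a}{2\{\phi(0)-\phi(a)\}},\qquad\mbox{where}\qquad
2\Phi(a)-1-\frac{2\{\phi(0)-\phi(a)\}}{a}=p^* .
\]
\end{prop}

\pf In appendix.\medskip

We turn to upper bounds. For $0<\nu<\infty$, let $\F_\nu$ consist of the densities on $\R^m$ for which $f^{-1/(m+\nu)}$ is a convex function with values in $(0,\infty]$. Let $\F_\infty$ consist of the log-concave densities. These are the classes of Borell (1975). They grow as $\nu$ decreases, and $\F_\nu$ contains the multivariate $t$ densities with $\nu$ degrees of freedom. Put
\[
\psi_\nu(t)=(1+t/\nu)^{-\nu},\qquad \psi_\infty(t)=e^{-t},\qquad q_\nu(\theta)=\E\,\psi_\nu(\theta|Z_1|),
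\]
and define
\[
U_\nu(p^*)=\frac{-1}{\theta q_\nu'(\theta)},\qquad\mbox{where }q_\nu(\theta)=p^* .
\]

\begin{prop}\label{upper}
For every $m\ge1$, $\nu\in(0,\infty]$ and $p^*\in(0,1)$,
\[
\sup_{f\in\F_\nu}\ c^*/\sigma^*=U_\nu(p^*).
\]
When $m=1$ the supremum is attained by the density $-\psi_\nu'$ on $(0,\infty)$. Moreover,
\begin{equation}\label{logit}
U_\infty(p^*)\le\frac1{p^*(1-p^*)}\qquad\mbox{and}\qquad U_\nu(p^*)\ge\frac1\nu .
\end{equation}
\end{prop}

\pf In appendix.\medskip

GFS proposed $1/\{p^*(1-p^*)\}$ as an estimate of $c^*/\sigma^*$ for univariate targets, and saw numerically that it tends to be a little too large. By (\ref{logit}), it is never too small for a log-concave target, in any dimension. Letting $\nu\to0$ in (\ref{logit}) shows that $c^*/\sigma^*$ is unbounded over unrestricted targets.

The next proposition measures how much is lost in our lower bounds.

\begin{prop}\label{sharp}
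Let $L(p^*)=\inf_mL_m(p^*)$.
\begin{enumerate}
\item[(a)] For all $p^*$ we have $\frac34\le L(p^*)/G(p^*)\le1$. The ratio tends to $1$ as $p^*\to0$, and is strictly less than $1$ for all $p^*$ sufficiently close to $1$.
\item[(b)] For all $m$ and $p^*$,
\[
\frac1{2.6}\ \le\ mp^*\{1-(p^*)^{1/m}\}\,L_m(p^*)\ \le\ 1 .
\]
\end{enumerate}
\end{prop}

\pf In appendix.\medskip

Part (a) disproves the natural conjecture that $G$ itself is a universal lower bound. For instance, $L_1(0.8)\approx5.00$ while $G(0.8)\approx5.11$. Part (b) determines $L_m(p^*)$ up to an absolute constant, simultaneously in $m$ and $p^*$.

Finally, GFS obtained the limit of the ratio as $p^*\to0$ only for $m=1$, assuming finite variance. We give it in all dimensions, together with a sufficient condition for their limit as $p^*\to1$.

\begin{prop}\label{limits}
If $\int|x|^mf(x)\,dx<\infty$, then $c^*/\sigma^*\sim1/(mp^*)$ as $p^*\to0$. If $f$ has bounded variation, then $c^*/\sigma^*\sim1/(1-p^*)$ as $p^*\to1$.
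\end{prop}

\pf Let $\omega_m$ be the volume of the unit ball. By symmetry,
\[
\int C(z)\,dz=2\iint_{|y|\le|x|}\min\{f(x),f(y)\}\,dy\,dx\le2\omega_m\int|x|^mf(x)\,dx .
\]
If this is finite, dominated convergence in (\ref{slope}) shows that $(2\pi\sigma^2)^{m/2}p(\sigma)\to\int C$ and $(2\pi\sigma^2)^{m/2}s(\sigma)\to m\int C$ as $\sigma\to\infty$.

If $f$ has bounded variation, let $T(z)$ be half the total variation of its derivative along $z$. Then $0<D(\sigma z)/\sigma\le T(z)=O(|z|)$ for $z\ne0$, and $D(\sigma z)/\sigma\to T(z)$ as $\sigma\to0$. Hence $\{1-p(\sigma)\}/\sigma\to\E\,T(Z)$ and $s(\sigma)/\sigma\to\E\{(|Z|^2-m)T(Z)\}$. These limits are equal because $T$ is homogeneous of degree one. \done

\section{Steplengths with guaranteed efficiency}

Suppose that $c^*/\sigma^*$ is known to lie in $[l,u]$. By (\ref{eff}), the best multiplier is $c/\sigma^*=(l+u)/2$, and its efficiency is at least $4lu/(l+u)^2$. As in GFS, a search would apply the multiplier to its current estimate of $\sigma^*$. Table 1 evaluates the formulae of Section 3 at the two standard acceptance rates.

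\begin{table}[h]
\caption{Bounds and reference values for $c^*/\sigma^*$, rounded.}
\begin{center}
\begin{tabular}{|lcc|}\hline
 & $p^*=0.234$ & $p^*=0.44$\\ \hline
Lower bound of GFS when $m=50$ & 0.09 & 0.05\\
Lower bound from (\ref{two}), all targets, all $m$ & 1.67 & 1.76\\
Diffusion limit, $G$ & 2.14 & 2.19\\
Exact minimum when $m=1$, $L_1$ & 4.54 & 2.90\\
Exact supremum over log-concave targets, $U_\infty$ & 4.98 & 3.64\\
Exact supremum over $\F_1$, $U_1$ & 7.03 & 4.97\\
Univariate rule of GFS, $1/\{p^*(1-p^*)\}$ & 5.58 & 4.06\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Univariate target distributions}

For $m=1$, Propositions \ref{uni} and \ref{upper} give both extremes of the ratio over $\F_\nu$. For their nine examples, GFS computed that their rule has efficiency at least 96\% at $p^*=0.234$ and at least 91\% at $p^*=0.44$. Table 1 and (\ref{eff}) show that the same figures hold for {\em every} log-concave density on the line. Over the larger class $\F_1$, which includes the Cauchy density and eight of those nine examples, the guarantees are 93\% and 91\%.

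\subsection{Multivariate target distributions}

For every log-concave target, in any dimension and with any matrix $A$, the choice $c=3.33\,\sigma^*$ has efficiency at least 75\% when $p^*=0.234$. The choice $c=2.70\,\sigma^*$ has efficiency at least 87\% when $p^*=0.44$. Gaussian targets of increasing dimension have ratios tending to $G$, so no multiplier depending only on $p^*$ can guarantee more than 85\% and 94\%, respectively.

The default multivariate rule of GFS uses the multiplier $(1-1/m)G(p^*)+1/\{mp^*(1-p^*)\}$. At $p^*=0.234$ this is below $U_\infty/2$ once $m\ge10$, so there are then log-concave targets for which it gives $c<c^*/2$. In our examples $A$ is badly matched to the covariance of the target, a situation that GFS seek to avoid by estimating that covariance. The multipliers above do not depend on a good match.

\section{Discussion}

The upper end of the range of $c^*/\sigma^*$ is now known exactly over each class $\F_\nu$, in every dimension, and the lower end is known exactly in one dimension. We have not found the exact lower end for $m\ge2$. Proposition \ref{sharp} locates it within constant factors and rules out the obvious dimension-free candidate.

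We also do not know whether the constant 1.06 in (\ref{two}) can be replaced by $1$. Proposition \ref{uni} shows that it can when $m=1$, and Proposition \ref{limits} shows that no smaller constant is possible. In general, the question is whether $\{1-p(\sigma)\}/\sigma$ is always non-increasing.

All our results concern the stationary acceptance curve and the efficiency measure (\ref{eff}). A central limit theorem for the adaptive chain itself would require mixing conditions, which we have not considered.

\subsection*{Appendix: Proofs of Propositions \ref{lower}--\ref{sharp}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the following published results.
\begin{enumerate}
\item[(R1)] The normal hazard function $\lambda(t)=\phi(t)/\Phi(-t)$ is convex (Sampford, 1953).
\item[(R2)] Let $h(x,z)\ge0$, with $x\in\R^m$. If $h^{-1/(m+\nu)}$ is jointly convex, then $\{\int h(x,z)\,dx\}^{-1/\nu}$ is convex in $z$. If $h$ is log-concave, so is the integral (Pr\'ekopa, 1973; Borell, 1975; Brascamp and Lieb, 1976).
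\item[(R3)] If $K\subset\R^m$ is closed, convex and symmetric about $0$, and $P(Z\in K)=2\Phi(a)-1$, then $P(Z\in tK)\ge2\Phi(ta)-1$ for all $t\ge1$. This is the S-inequality of Lata{\l}a and Oleszkiewicz (1999).
\end{enumerate}

\noindent{\bf Proof of Proposition \ref{lower}.}
Fix $\sigma$ and put $\Lambda=\sigma^2|\xi|^2/2$, with $\xi$ as in Proposition \ref{mono}. Then $p=\E\,e^{-\Lambda}$ and $s=2\E(\Lambda e^{-\Lambda})$. By (\ref{sub}), $D(2z)\le2D(z)$, so $2p(\tau)-p(2\tau)\le1$ for all $\tau>0$. Taking $\tau=a^{1/2}\sigma$ gives
\begin{equation}\label{dbl}
\E(2e^{-a\Lambda}-e^{-4a\Lambda})\le1\qquad(a>0).
\end{equation}

For the first bound in (\ref{two}), let $g(y)=1.06\,(2/y-1-y^2)+4\log y$. Its derivative is $2\{2y-1.06(1+y^3)\}/y^2$. This is negative, because the maximum of $2y/(1+y^3)$ on $(0,\infty)$ is $2^{5/3}/3<1.06$. As $g(1)=0$, we have $g\ge0$ on $(0,1]$. With $Y=e^{-\Lambda/2}$, and using (\ref{dbl}) with $a=1/2$,
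\[
s=\E(-4Y^2\log Y)\le1.06\,\E(2Y-Y^4-Y^2)\le1.06\,(1-p).
\]

For the second bound, suppose $p\le1/2$ and put
\[
\ell=\log(\kappa/p)>0.518,\qquad b=\tfrac13\log2<0.232,\qquad a=b/\ell<\tfrac12 .
\]
We claim that
\begin{equation}\label{cert}
h(x):=\tfrac43e^{-ax}-\tfrac13e^{-4ax}-(1+x)e^{-x}\ge0\qquad(x\ge-\ell).
\end{equation}
Indeed $h(0)=h(\infty)=0$, and
\[
h'(x)=xe^{-x}\{1-\rho(x)\},\qquad \rho(x)=\frac{4a}3\int_{1-4a}^{1-a}e^{ux}\,du .
\]
The function $\rho$ is convex, with $\rho(0)=4a^2<1$ and $\rho(-\ell)=2bp/\ell^2<1$. So $\rho<1$ on $[-\ell,0]$, and $h$ decreases to $0$ on that interval. On $(0,\infty)$ the function $1-\rho$ changes sign at most once, from positive to negative, so $h$ rises and then falls to its limit $0$. This proves (\ref{cert}).

Setting $x=\Lambda-\ell$ in (\ref{cert}) gives
\[
e^{\ell}(1-\ell+\Lambda)e^{-\Lambda}\le\kappa\,(2e^{-a\Lambda}-e^{-4a\Lambda}).
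\]
Take expectations and apply (\ref{dbl}). Then $(1-\ell)p+s/2\le\kappa e^{-\ell}=p$, that is, $s\le2p\ell$.

To deduce (\ref{main}), write $p=2\Phi(-\alpha)$, so that $1/G(p)=p\,\alpha\lambda(\alpha)$. Put $x=\alpha\lambda(0)$. Since $\log(1/p)=\int_0^\alpha\lambda$ and $\lambda'(0)=\lambda(0)^2$, (R1) gives
\begin{equation}\label{haz}
2\log(1/p)\le\alpha\lambda(\alpha)+x,\qquad \alpha\lambda(\alpha)\ge x+x^2 .
\end{equation}
Now $2\log\kappa<-1/3$ and $x-1/3\le(x+x^2)/3$. Hence $2\log(\kappa/p)\le\frac43\alpha\lambda(\alpha)$, which settles the case $p\le1/2$. If $p>1/2$, then $\alpha<0.675$, and
\[
s\le1.06\,(1-p)\le1.06\times2\alpha\phi(0)=1.06\,e^{\alpha^2/2}/G(p)<\tfrac43/G(p).
\]
\done

\noindent{\bf Proof of Proposition \ref{uni}.}
Rescale $f$ so that $\sigma^*=1$, and let $B(r)=r^{-1}\int_0^rD(z)\,dz\in(0,1)$ for $r>0$. The variable $|Z|$ has the law of $VR$, where $V$ is uniform on $(0,1)$ and $R$ is an independent $\chi_3$ variable. Thus $1-p(\sigma)=\E\,B(\sigma R)$, and differentiating the density of $\sigma R$ gives
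\[
s(1)=\E\{(R^2-3)B(R)\}.
\]

Averaging $D(r)\le D(z)+D(r-z)$ over $0<z<r$ shows that $D(r)\le2B(r)$. Also $D\le1$. Therefore
\[
rB'(r)=D(r)-B(r)\le\min\{B(r),1-B(r)\}.
\]
Define $Q(v)=2v$ for $v\le1/2$ and $Q(v)=1/\{2(1-v)\}$ for $v\ge1/2$. Then $Q$ is increasing and $Q'(v)/Q(v)=1/\min(v,1-v)$. So $Q(B(r))/r$ is non-increasing.

For the uniform density on $[0,a]$, marked by a subscript $0$, we have $D_0(z)=\min(|z|/a,1)$ and $Q(B_0(r))/r=1/a$. Choose $a$ so that $p_0(1)=p^*$. Then $\E(B-B_0)(R)=0$, and the monotonicity just shown gives an $r_0\in(0,\infty)$ with $B\ge B_0$ on $(0,r_0)$ and $B\le B_0$ on $(r_0,\infty)$. Hence
\[
s(1)-s_0(1)=\E\{(R^2-r_0^2)(B-B_0)(R)\}\le0 .
\]
The stated formulae follow from $p_0(\sigma)=\E(1-\sigma|Z|/a)_+$. \done

The proof of Proposition \ref{upper} produces two different lower bounds on the contribution to $s$ from each level set of $C$. The following lemma combines them. Define $I$ on $(0,1)$ by
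\[
I(2\Phi(a)-1)=2a\phi(a)\qquad(a>0).
\]
Its derivative at $2\Phi(a)-1$ is $1-a^2$, so $I$ is concave and $(1-v)|I'(v)|$ is bounded. Let $w(x)=-d\psi_\nu(e^x)/dx$, which is a positive probability density on $\R$. The function $k=-w'/w$ is increasing: it equals $(\nu+1)e^x/(\nu+e^x)-1$ for finite $\nu$, and $e^x-1$ for $\nu=\infty$.

\medskip\noindent{\bf Preliminary lemma.}
{\em Let $F_0(x)=2\Phi(e^x/\theta)-1$ for some $\theta>0$. If $F:\R\to(0,1)$ is non-decreasing and Lipschitz, and $\int wF=\int wF_0$, then}
\[
\int w\max\{F',I(F)\}\ \ge\ \int wF_0' .
\]

\noindent{\bf Proof of lemma.}
Note that $F_0'=I(F_0)$. Put
\[
\Delta=w\,[\max\{F',I(F)\}-F_0'],\qquad M(x)=\int_{-\infty}^xw(F-F_0).
\]
Then $\Delta$ is integrable, $M$ is continuously differentiable, and $M(\pm\infty)=0$. Almost everywhere on $\{M=0\}$ we have $M'=0$, hence $F=F_0$ and $\Delta\ge0$. It remains to show that $\int\Delta\ge0$ over each component interval of $\{M\ne0\}$. Let $[u,v]$ be a compact subinterval of such a component.

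Suppose first that $M>0$ on the component. The function $J=I'(F)$ is continuous, non-increasing and at most $1$. By concavity of $I$, we have $\Delta\ge w\{I(F)-I(F_0)\}\ge JM'$. So
\[
\int_u^v\Delta\ \ge\ [JM]_u^v-\int_u^vM\,dJ\ \ge\ [JM]_u^v .
\]
The product $JM$ tends to $0$ at a finite endpoint of the component, and at $-\infty$, where $J$ is bounded. It also tends to $0$ at $+\infty$, because
\[
0<M(x)=\int_x^\infty w(F_0-F)\le\{1-F(x)\}\,\psi_\nu(e^x)
\]
and $(1-F)|J|$ is bounded.

Suppose instead that $M<0$ on the component. Now use $\Delta\ge w(F-F_0)'$. Two integrations by parts give
\[
\int_u^v\Delta\ \ge\ [M'+kM]_u^v-\int_u^vMk'\ \ge\ [M'+kM]_u^v .
\]
At a finite endpoint of the component $M=0$, with $M'\le0$ at a left endpoint and $M'\ge0$ at a right endpoint. At an infinite endpoint $M'+kM\to0$. Indeed $|M'|\le w$, the function $k$ is bounded near $-\infty$, and $|k(x)M(x)|\le|k(x)|\,\psi_\nu(e^x)\to0$ as $x\to\infty$.

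In both cases, letting $[u,v]$ increase to the whole component completes the proof. \done

\noindent{\bf Proof of Proposition \ref{upper}.}
Let $f\in\F_\nu$, rescaled so that $\sigma^*=1$. A maximum of convex functions is convex, so (R2) applies to $h(x,z)=\min\{f(x),f(x+z)\}$. It shows that $C=\psi_\nu(N)$, where $N:\R^m\to[0,\infty]$ is convex and even, with $N(0)=0$. Since $C$ is continuous and vanishes at infinity, the sets
\[
K_x=\{z:N(z)\le e^x\}\qquad(x\in\R)
\]
are compact, convex, symmetric neighbourhoods of $0$. Convexity of $N$ gives
\begin{equation}\label{nest}
K_x\subset K_{x+t}\subset e^tK_x\qquad(t\ge0).
\end{equation}

Put $F(x)=P(Z\in K_x)$ and
\[
S(x)=\E\{(m-|Z|^2)1_{K_x}(Z)\}=\frac{d}{dt}P(Z\in e^tK_x)\Big|_{t=0}.
\]
We have $C(z)=\int w(x)1_{K_x}(z)\,dx$. Hence $p^*=\int wF$ and, by (\ref{slope}), $s(1)=\int wS$.

By (\ref{nest}), $F(x)\le F(x+t)\le P(Z\in e^tK_x)\le e^{mt}F(x)$. So $F$ is non-decreasing and Lipschitz, and $S\ge F'$ almost everywhere. Differentiating (R3) at $t=1$ gives $S\ge I(F)$.

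Choose $\theta$ with $q_\nu(\theta)=p^*$. For the corresponding $F_0$ we have $q_\nu(\theta)=\int wF_0$ and $-\theta q_\nu'(\theta)=\int wF_0'$. The lemma now yields
\[
s(1)\ \ge\ \int w\max\{F',I(F)\}\ \ge\ \int wF_0'\ =\ 1/U_\nu(p^*),
\]
which is the upper bound.

To see that it is sharp, take $f$ on the positive orthant, proportional to $(1+\sum_ix_i/\nu)^{-\nu-m}$, or to $\exp(-\sum_ix_i)$ if $\nu=\infty$. This density belongs to $\F_\nu$. It decreases in $x_1$ on the orthant, and its first marginal has survival function $\psi_\nu$. So $C(z_1,0,\ldots,0)=\psi_\nu(|z_1|)$. If $m=1$, then $p=q_\nu$ and the bound is attained.

If $m>1$, stretch the other coordinates by the factor $1/\epsilon$. The density stays in $\F_\nu$, and $C(z)$ is replaced by $C(z_1,\epsilon z_2,\ldots,\epsilon z_m)$, which tends to $\psi_\nu(|z_1|)$ as $\epsilon\to0$. By (\ref{slope}), $p$ and $p'$ converge to $q_\nu$ and $q_\nu'$, locally uniformly on $(0,\infty)$. Hence $c^*/\sigma^*\to U_\nu(p^*)$.

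It remains to prove (\ref{logit}). We have $q_\infty(\theta)=2e^{\theta^2/2}\Phi(-\theta)=\lambda(0)/\lambda(\theta)$. By (R1), $\theta\lambda'(\theta)\ge\lambda(\theta)-\lambda(0)$, and this is equivalent to $-\theta q_\infty'\ge q_\infty(1-q_\infty)$. For finite $\nu$, we have $w(x)=\nu y(1+y)^{-\nu-1}\le\nu$ with $y=e^x/\nu$. Thus $1/U_\nu(p^*)=\int wF_0'\le\nu$. \done

\noindent{\bf Proof of Proposition \ref{sharp}.}
Write $p$ for $p^*$.

(a) The lower bound is (\ref{main}). For the standard normal target on $\R^m$, $C(z)=2\Phi(-|z|/2)$. With $W=|Z|/\sqrt m$, the acceptance rate and slope at $\sigma=2t/\sqrt m$ are $\E\{2\Phi(-tW)\}$ and $\E\{2tW\phi(tW)\}$. As $m\to\infty$, $W\to1$ in probability, so these tend to $2\Phi(-t)$ and $2t\phi(t)$, locally uniformly in $t$. Hence $c^*/\sigma^*\to G(p)$, and $L\le G$.

By (\ref{jensen}) and (\ref{haz}), $G(p)/L(p)\le1+\lambda(0)/\lambda(\alpha)$. This tends to $1$ as $p\to0$.

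As $p\to1$, the number $a$ in Proposition \ref{uni} tends to infinity, with $1-p\sim2\phi(0)/a$. Therefore
\[
1-p-1/L_1(p)=2\Phi(-a)=o\{(1-p)^3\}.
\]
On the other hand, $1-p-1/G(p)=2\int_0^\alpha t^2\phi(t)\,dt$ is positive and of exact order $(1-p)^3$. So $L(p)\le L_1(p)<G(p)$ for $p$ near $1$.

(b) Let $y=m^{-1}\log(1/p)$. By (\ref{slope}) and (\ref{jensen}), every target satisfies
\[
s\le mp\min(1,2y)\le mp\,\frac{1-e^{-y}}{1-e^{-1/2}}\le2.6\,mp\,(1-p^{1/m}).
\]
For the uniform density on a cube, $C$ is a product over the coordinates. So $p=p_1^m$ and $s=mp\,s_1/p_1$, where $p_1$ and $s_1$ refer to an interval. Proposition \ref{upper} gives $s_1\ge p_1(1-p_1)$, and hence $s\ge mp\,(1-p^{1/m})$. \done

\subsection*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Borell, C. (1975). Convex set functions in $d$-space. {\em Period. Math. Hungar.} 6, 111--136.
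\item Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\em J. Funct. Anal.} 22, 366--389.
\item Esedo\={g}lu, S. and Otto, F. (2015). Threshold dynamics for networks with arbitrary surface tensions. {\em Comm. Pure Appl. Math.} 68, 808--864.
\item Garthwaite, P. H., Fan, Y. and Sisson, S. A. (2010). Adaptive optimal scaling of Metropolis-Hastings algorithms using the Robbins-Monro process. arXiv:1006.3690.
\item Hodges, J. L. and Lehmann, E. L. (1956). Two approximations to the Robbins-Monro process. {\em Proc. Third Berkeley Symp. Math. Statist. Probab.} 1, 95--104.
\item Huang, Y. C. (2025). Refined qualitative properties of Euclidean heat content. arXiv:2504.19217.
\item Kindler, G. and O'Donnell, R. (2012). Gaussian noise sensitivity and Fourier tails. {\em Proc. 27th IEEE Conf. Computational Complexity}, 137--147.
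\item Lata{\l}a, R. and Oleszkiewicz, K. (1999). Gaussian measures of dilatations of convex symmetric sets. {\em Ann. Probab.} 27, 1922--1938.
\item O'Donnell, R., Wu, Y. and Zhou, Y. (2014). Optimal lower bounds for locality-sensitive hashing (except when $q$ is tiny). {\em ACM Trans. Comput. Theory} 6, Article 5.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Sci. Math. (Szeged)} 34, 335--343.
\item Roberts, G. O., Gelman, A. and Gilks, W. R. (1997). Weak convergence and optimal scaling of random walk Metropolis algorithms. {\em Ann. Appl. Probab.} 7, 110--120.
\item Roberts, G. O. and Rosenthal, J. S. (2001). Optimal scaling for various Metropolis-Hastings algorithms. {\em Statist. Sci.} 16, 351--367.
\item Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. {\em Ann. Math. Statist.} 24, 130--132.
\item Sherlock, C. and Roberts, G. (2009). Optimal scaling of the random walk Metropolis on elliptically symmetric unimodal targets. {\em Bernoulli} 15, 774--798.
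\item van den Berg, M. and Gittins, K. (2024). Qualitative properties of the heat content. arXiv:2408.02447.
\item Vihola, M. (2011). On the stability and ergodicity of adaptive scaling Metropolis algorithms. {\em Stochastic Process. Appl.} 121, 2839--2860.
\end{list}

\end{document}
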